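\documentclass{scrarticle}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\FF{\mathbb F}
\newcommand\Fb{\overline{\mathbb F}}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\PP{\mathfrak P}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\cO{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{thmA}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem*{deftn*}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\title{A square-root bound for the ordic valuations of Drinfeld modules}
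\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{2}

\begin{abstract}
The ordic valuation $c_\p(\phi;x)$ is the order to which a prime $\p$ of $\FF_q[t]$ is Wieferich for a Drinfeld module $\phi$ in base $x$.
Comparing degrees bounds it by an exponential function of $\deg\p$.
We prove that it is $O(\sqrt{\deg \p})$ at every prime, for every Drinfeld module and every non-torsion base.
The same bound holds for the valuations of special $\p$-adic $L$-values and of nonzero $\p$-adic Carlitz zeta values at a fixed positive integer.

These results follow from a lower bound for $\p$-adic periods which is uniform in $\p$.
It also gives an estimate for linear forms in $\p$-adic Drinfeld logarithms which is optimal, up to a constant independent of $\p$, once the coefficients have degree at least $(\deg\p)^2$.
\end{abstract}

\tableofcontents

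\section{Introduction}

How large a power of an odd prime number $p$ can divide $2^{p-1}-1$?
The exponent is at least $1$ by Fermat's little theorem, it equals $2$ for the Wieferich primes $1093$ and $3511$, and it is expected to be bounded.
The size of $2^{p-1}-1$ only gives the bound $O(p/\log p)$.
Stewart \cite{stewart} lowered it to $p\exp\big({-}\log p/(52\log\log p)\big)$ for large $p$, and this saving was enough to solve Erd\H{o}s' problem on the largest prime factor of $2^n-1$.
For bounds on average over $p$, we refer to \cite{average}.

The same question arises over $A=\FF[t]$, where $\FF$ is a finite field with $q$ elements.
Thakur \cite{thakur} studied Wieferich primes for the Carlitz module and related them to the $\p$-adic zeta value $\zeta_\p(1)$.
Caruso, Gazda and Lucas \cite{CGL} extended his work to \emph{Drinfeld models}, that is, to $\FF$-algebra homomorphisms $\phi:A\to A\{\tau\}$ with
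\[
\phi_t=t+g_1\tau+\cdots+g_r\tau^r,\qquad r\geq 1,\quad g_r\neq 0.
\]

\begin{deftn*}[Caruso--Gazda--Lucas]
For $x\in A$ and an ideal $I$, set $\pi_x(\phi;I)=\{a\in A : \phi_a(x)\in I\}$.
The \emph{ordic valuation} $c_\p(\phi;x)$ is the supremum of the integers $c\geq 0$ such that $\pi_x(\phi;\p^{c+1})=\pi_x(\phi;\p)$.
The prime $\p$ is \emph{$\phi$-Wieferich in base $x$} when $c_\p(\phi;x)>0$.
\end{deftn*}

Let $L^*_\p(\phi;1)$ be the first nonzero Taylor coefficient at $T=1$ of the $\p$-adic $L$-series $L_\p(\phi;T)$. Its valuation is an ordic valuation.

\begin{thm*}[Caruso--Gazda--Lucas, {\cite[\S 2.3.2]{CGL}}]
Suppose that $\phi$ has no nonzero torsion point in $A$.
There is a nonzero $x_\phi\in A$ such that $v_\p\big(L_\p^*(\phi;1)\big)=c_\p(\phi;x_\phi)$ for every prime $\p$, those of degree $1$ being excluded when $q=2$.
\end{thm*}

\paragraph{Objectives and results.}

This identity does not say how large its two sides can be.
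The usual probabilistic model suggests that they are bounded.
On the other hand, $\pi_x(\phi;\p)$ has degree at most $\deg\p$ and $\phi_a(x)$ has degree $O(q^{r\deg a})$, so the trivial bound is $O(q^{r\deg\p}/\deg\p)$.
We know of no better bound in the literature for a general Drinfeld model; see \cite{lucas} for recent work on primes with $c_\p\geq 2$.
Our first theorem replaces this exponential by a square root, with no exceptional prime.

\begin{thmA}\label{thm:ordic}
Let $\phi$ be a Drinfeld model of rank $r$, let $x\in A$ be a non-torsion point, and let $h\geq 2$ bound the degrees of $x,g_1,\ldots,g_r$. For every prime $\p$,
\[
c_\p(\phi;x)\;\leq\; C\Big(\sqrt{\deg \pi_x(\phi;\p)}+h\log h\Big)\;\leq\; C\Big(\sqrt{\deg \p}+h\log h\Big),
\]
where $C$ is an effective constant depending only on $q$ and $r$.
\end{thmA}

The classical counterpart would be $v_p(2^{p-1}-1)=O(\sqrt{\log p})$.

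We turn to special values. For $k\geq 1$, the $\p$-adic Carlitz zeta value is $\zeta_\p(k)=\sum_{i\geq 0}\sum_a a^{-k}$, where $a$ runs over the monic polynomials of degree $i$ prime to $\p$. It vanishes when $q-1$ divides $k$.

\begin{thmA}\label{thm:values}
\begin{enumerate}[label=(\arabic*)]
\item For every Drinfeld model $\phi$, there is a constant $C$ such that
\[
v_\p\big(L^*_\p(\phi;1)\big)\leq C\sqrt{\deg\p}\qquad\text{for all primes }\p.
\]
\item Let $k,D\geq 1$, with $k$ not divisible by $q-1$. There is a constant $C=C(q,k,D)$ such that, for all primes $\p$ and all nonzero $P\in A[X]$ of degree at most $D$ whose coefficients have degree at most $n$,
\[
v_\p\big(P(\zeta_\p(k))\big)\leq C\Big(\sqrt{n+\deg\p}+\frac n{\deg\p}\Big).
\]
In particular $v_\p(\zeta_\p(k))=O(\sqrt{\deg\p})$, and the irrationality exponent of $\zeta_\p(k)$ is bounded independently of $\p$.
\end{enumerate}
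\end{thmA}

Theorem~\ref{thm:ordic} is a special case of the following estimate for linear forms.

\begin{thmA}\label{thm:forms}
Let $\phi$ be a Drinfeld model of rank $r$, let $x_1,\ldots,x_s\in A$, and let $h\geq 2$ bound the degrees of the $x_i$ and the $g_i$.
Let $a_1,\ldots,a_s\in A$ have degree at most $n$, with $n\geq 1$.
If $\Lambda=\phi_{a_1}(x_1)+\cdots+\phi_{a_s}(x_s)$ is nonzero then, for every prime $\p$,
\[
v_\p(\Lambda)\leq C\Big(\sqrt n+\frac n{\deg\p}+h\log h\Big),
\]
where $C$ is an effective constant depending only on $q$, $r$ and $s$.
\end{thmA}

Fix $\phi$ and the $x_i$. In terms of the normalized absolute value, the theorem gives
\[
\log_q|\Lambda|_\p\geq -C'\big(n+(\deg\p)^2\big)
\]
with $C'$ independent of $\p$. Thus the contributions of the prime and of the coefficients are added, whereas they are multiplied in the usual estimates of Baker's theory.
The term $n/\deg\p$ cannot be removed (Remark~\ref{rem:optimal}), so the theorem is optimal up to a constant when $n\geq(\deg\p)^2$.
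It extends to finite separable extensions of $\FF(t)$ (Proposition~\ref{prop:extension}).

\begin{rem*}
Lower bounds for linear forms in Drinfeld logarithms at the infinite place are due to Bosser \cite{bosser}.
At a fixed finite place, such a bound appears as a conjectural statement in the work of Ghioca and Tucker \cite{GT}.
Transcendence and independence results for $\p$-adic periods can be found in \cite{yu,CWY,matsuzuki} and in Bosser's appendix to \cite{angles-taelman}.
These results concern one place at a time, whereas our subject is the dependence on the place.
\end{rem*}

All three theorems come from one estimate on the periods of Frobenius difference systems, Theorem~\ref{thm:main}. The idea is as follows.
The periods in question are built from a vector of polynomials of degree about $n$.
If a linear form in them is divisible by $\p^m$, we get $m$ linear conditions on this vector at each root of $\p$.
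The conditions at a single root outnumber the coefficients only when $m$ is of order $n$.
We use $k$ roots which are consecutive under the Frobenius.
The corresponding conditions differ from one another by matrices of degree $O(k)$, and we form a determinant with the entries of these matrices rather than with the entries of the vector.
For a fixed system, this leads to an inequality of the shape $km\ll n+k^2$. The square root comes from taking for $k$ a small multiple of $m$.

Several ingredients are borrowed.
The passage from logarithms to difference systems is a polynomial version of Anderson's generating functions.
The use of such systems in transcendence theory comes from \cite{ABP} and from Mahler's method, which Denis brought to positive characteristic (see \cite{fernandes}).
Interpolation determinants are due to Laurent \cite{laurent}.
Our zero estimate follows the pattern of those of Shidlovsky and Nishioka \cite{nishioka}, and Lemma~\ref{lem:fibres} plays the part of the regularity argument in \cite{ABP}.
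In characteristic zero, a Liouville-type inequality for the values of Mahler functions at a fixed point is proved in \cite{AF}.

We do not prove that $c_\p(\phi;x)$ is bounded, and our results do not decide whether a given Drinfeld model has infinitely many Wieferich primes.

\paragraph{Notations.}

We write $K=\FF(t)$ and fix an algebraic closure $\Fb$ of $\FF$.
A \emph{prime} is a monic irreducible polynomial $\p\in A$; it defines a valuation $v_\p$, a completion $K_\p$ and a residue field $\FF_\p$.
The degree of a nonzero ideal is that of its generators.

Let $u$ be a second variable. For $f\in\Fb(t,u)$, we put $\sigma f=f(t,u^q)$, and we apply $\sigma$ to matrices entrywise.
We stress that $\sigma$ is $\Fb(t)$-\emph{linear}.
Finally, we set
\[
\Pi_l=(t-t^q)(t-t^{q^2})\cdots(t-t^{q^l}),\qquad \Pi_0=1.
\]
Each of the $l$ factors is squarefree, so it has valuation at most $1$ at every prime.

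\section{Periods of Frobenius systems}

In this section we state and prove the main estimate. Drinfeld modules play no role here.

\subsection{Systems and their periods}\label{ssec:systems}

\begin{deftn}
A \emph{system} of size $N$ is a pair $(\Phi,w)$, where $\Phi\in M_N(\FF[t,u])$ has nonzero determinant and $w\geq 0$ is an integer.
A \emph{solution modulo $\p$} is a column vector $Y\in\FF[t,u]^N$ such that
\[
E:=\Phi\cdot\sigma Y-(t-u)^w\,Y\equiv 0\pmod{\p(u)}.
\]
\end{deftn}

We put $\Phi_l=\Phi\cdot\sigma\Phi\cdots\sigma^{l-1}\Phi$, with $\Phi_0$ the identity, so that $\Phi_{l+l'}=\Phi_l\cdot\sigma^l\Phi_{l'}$.
To a solution $Y$ modulo $\p$ we attach the vectors
\[
\omega_l=\Pi_{l-1}^{-w}\cdot\Phi_{l-1}(t,t^q)\cdot Y(t,t^{q^l})\in K^N\qquad(l\geq 1).
\]

\begin{lem}\label{lem:period}
The sequence $(\omega_l)$ has a limit $\omega(Y)$ in $K_\p^N$. If $q^l\geq w$, then
\[
\Pi_{l-1}^w\,\omega(Y)\equiv\Phi_{l-1}(t,t^q)\,Y(t,t^{q^l})\pmod{\p^{q^l-w}}.
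\]
\end{lem}

\begin{proof}
Since $\Phi_i(t,t^q)=\Phi_{i-1}(t,t^q)\,\Phi(t,t^{q^i})$, we have
\begin{equation}\label{eq:difference}
\omega_{i+1}-\omega_i=\Pi_i^{-w}\cdot\Phi_{i-1}(t,t^q)\cdot E(t,t^{q^i}).
\end{equation}
The last factor is divisible by $\p(t^{q^i})=\p^{q^i}$.
For $i\geq l$, the valuation of $\Pi_{l-1}^w(\omega_{i+1}-\omega_i)$ is therefore at least $q^i-w(i-l+1)$.
This quantity tends to infinity, and it is nondecreasing in $i\geq l$ when $q^l\geq w$.
\end{proof}

We call $\omega(Y)$ the \emph{period} of $Y$. It is $A$-linear in $Y$.
It only depends on $Y$ modulo $\p(u)$, because $\omega_l$ has valuation at least $q^l-wl$ when $\p(u)$ divides $Y$.

\begin{rem}
Limits of this kind describe the crystalline--de Rham comparison for $t$-motives; see \cite{CWY}. We shall not need this interpretation.
\end{rem}

\begin{thm}\label{thm:main}
Let $(\Phi,w)$ be a system of size $N$, and let $b\geq 1$ and $h\geq 2$ be integers with $\deg_t\Phi\leq b$ and $\deg_u\Phi\leq h$.
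Let $Y$ be a solution modulo a prime $\p$ and let $\beta\in A^N$ be a row vector.
Let $n\geq 1$ bound $\deg_tY$ and $\deg\beta$.
If $\beta\cdot\omega(Y)\neq 0$, then
\[
v_\p\big(\beta\cdot\omega(Y)\big)\leq C\Big(\sqrt n+\frac n{\deg\p}+h\log h\Big),
\]
where $C$ is an effective constant depending only on $q$, $N$, $w$ and $b$.
\end{thm}

The proof takes up the rest of the section. We write $d=\deg\p$ and $\Omega=\beta\cdot\omega(Y)$.

We fix a root $\xi_0\in\Fb$ of $\p$ and define $\xi_l$ for $l\geq 1$ by $\xi_l^q=\xi_{l-1}$.
These are roots of $\p$, and any $d$ consecutive ones are distinct. We set
\[
y=Y(t,\xi_0)\in\Fb[t]^N,\qquad p_l=\beta\cdot\Phi_{l-1}(t,t^q)\cdot y\in\Fb[t].
\]
For each $l$, the inclusion of $K$ in $\Fb(\!(t-\xi_l)\!)$ extends to an embedding of $K_\p$ which preserves valuations.
As $t^{q^l}-\xi_0=(t-\xi_l)^{q^l}$, Lemma~\ref{lem:period} yields
\begin{equation}\label{eq:key}
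p_l\equiv\Pi_{l-1}^w\,\Omega\pmod{(t-\xi_l)^{q^l-w}}\qquad\text{whenever }q^l\geq w.
\end{equation}
The single vector $y$ thus detects the valuation of $\Omega$ at all the roots of $\p$.

We now introduce three parameters: two powers $Q=q^e$ and $J=q^j$ of $q$, with $e\geq 1$ and $j\geq 0$, and an integer $k\geq 1$.
They will be chosen in Subsection~\ref{ssec:parameters}. We put
\[
I=\{j+1,\ldots,j+k+N^2\},\qquad B=b\,(j+k+N^2),\qquad \kappa=\lceil 4n/Q\rceil+2(b+h+1),
\]
so that $\deg_t\Phi_l\leq B$ for $l\in I$. We assume throughout that
\begin{equation}\label{eq:Q}
Q\geq w\qquad\text{and}\qquad Q\geq 2N^2B.
\end{equation}
The row vector $U=\beta\cdot\Phi_{e-1}(t,t^q)$ satisfies
\begin{equation}\label{eq:U}
\deg U\leq n+(b+h)Q\qquad\text{and}\qquad U\cdot\Phi_l(t,t^Q)\cdot y=p_{e+l}\quad(l\geq 0).
\end{equation}
Lastly, we write $F=\Fb(t)$, and we regard the elements of $F(u)$ as functions of $u$.

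\subsection{An interpolation determinant}

The first step turns the divisibility of $\Omega$ into a linear relation between the entries of $\Phi_l$, which holds at $\xi_l$ for all $l\in I$ at once.

\begin{prop}\label{prop:interpolation}
We assume $v_\p(\Omega)\geq QJ$. Then there is $X\in M_N(F[u])$ such that
\begin{equation}\label{eq:X}
\deg_uX\leq\kappa,\qquad X(t^Q)=y\,U,\qquad \tr(X\Phi_l)\equiv 0\pmod{(u-\xi_l)^J}\quad\text{for all }l\in I.
\end{equation}
\end{prop}

\begin{proof}
We consider the finite dimensional $\Fb$-algebra
\[
R=\prod_{l\in I}\Fb[u]/(u-\xi_l)^J,
\]
in which the $\xi_l$ need not be distinct.
Let $M\in M_N(R[t])$ be the matrix whose $l$-th component is $\Phi_l$, and let $f=UMy\in R[t]$.

For $l\in I$, we have $q^{e+l}-w\geq 2QJ-w\geq QJ$.
By \eqref{eq:key}, the polynomial $p_{e+l}$ is then divisible by $(t-\xi_{e+l})^{QJ}=(t^Q-\xi_l)^J$.
By \eqref{eq:U}, the polynomial $U\Phi_ly$ is congruent to $p_{e+l}$ modulo $t^Q-u$.
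It therefore lies in the ideal of $\Fb[t,u]$ generated by $t^Q-u$ and $(u-\xi_l)^J$.
In other words,
\[
f=(t^Q-u)\,\psi\qquad\text{for some }\psi\in R[t].
\]
Since $t^Q-u$ is monic in $t$ and $B<Q$, we have
\[
\deg_t\psi\leq\deg_tf\leq 2n+(b+h)Q+B<Q\kappa/2.
\]

Let $\cS\subset R\otimes_{\Fb}F$ be the $F$-subspace spanned by the products of the entries of $M$ with $1,u,\ldots,u^{\kappa-1}$.
From these products we extract a basis $z_1,\ldots,z_\nu$ of $\cS$.
Then $\nu\leq N^2\kappa$, and each $z_i$ is an element of $R[t]$ of degree at most $B$.
The element $f$ is an $F$-linear combination of the entries of $M$, so
\[
(t^{Q\kappa}-u^\kappa)\,\psi=\sum_{i=0}^{\kappa-1}t^{Q(\kappa-1-i)}\,u^if\in\cS.
\]
Consequently, the equality
\[
t^{Q\kappa}\cdot z_1\wedge\cdots\wedge z_\nu\wedge\psi=z_1\wedge\cdots\wedge z_\nu\wedge u^\kappa\psi
\]
holds in $\big(\bigwedge^{\nu+1}_{\Fb}R\big)[t]$.
By \eqref{eq:Q}, its right hand side has degree at most $\nu B+\deg_t\psi<Q\kappa$ in $t$.
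Its left hand side is divisible by $t^{Q\kappa}$.
Both sides thus vanish, which means that $\psi\in\cS$.

We may then write $\psi=\tr(X'M)$ with $X'\in M_N(F[u])$ of degree less than $\kappa$.
As $f=\tr(yUM)$, the matrix $X=yU-(t^Q-u)X'$ has the required properties.
\end{proof}

\subsection{A zero estimate}

We now show that a relation such as \eqref{eq:X} forces $\Omega$ to vanish when $kJ$ is large compared to $\kappa$.

Let $\cV$ be an $F(u)$-subspace of $M_N(F(u))$ and let $\alpha\in F$.
The \emph{fibre} $\cV(\alpha)\subset M_N(F)$ is the set of values at $\alpha$ of the elements of $\cV$ which are regular at $\alpha$.
The local ring $\cO_\alpha$ of $F[u]$ at $\alpha$ is a discrete valuation ring, and $\cV\cap M_N(\cO_\alpha)$ is a direct summand of $M_N(\cO_\alpha)$.
Hence $\dim_F\cV(\alpha)=\dim\cV$, and any regular lift to $\cV$ of a basis of $\cV(\alpha)$ is an $\cO_\alpha$-basis of $\cV\cap M_N(\cO_\alpha)$.

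We define a $\sigma$-semilinear operator on $M_N(F(u))$ by
\[
\nabla Z=\sigma Z\cdot\adj\Phi,
\]
where $\adj\Phi$ is the adjugate of $\Phi$. We say that $\cV$ is \emph{stable} if $\nabla\cV\subset\cV$.

\begin{lem}\label{lem:fibres}
If $\cV$ and $\cW$ are stable, then $(\cV\cap\cW)(t^Q)=\cV(t^Q)\cap\cW(t^Q)$.
\end{lem}

\begin{proof}
The left hand side is contained in the right hand side, so we have to show that
\[
\delta(\alpha):=\dim\big(\cV(\alpha)\cap\cW(\alpha)\big)-\dim(\cV\cap\cW)
\]
vanishes at $\alpha=t^Q$.
Specializing bases of $\cV$ and $\cW$, we see that $\delta(\alpha)=0$ for all but finitely many $\alpha\in F$.

If $Z$ is regular at $\alpha^q$, then $\nabla Z$ is regular at $\alpha$, with value $Z(\alpha^q)\adj\Phi(\alpha)$.
When $\det\Phi(\alpha)\neq 0$, comparing dimensions gives $\cV(\alpha)=\cV(\alpha^q)\adj\Phi(\alpha)$, and likewise for $\cW$.
In that case $\delta(\alpha)=\delta(\alpha^q)$.

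By \eqref{eq:Q}, we have $Q>Nb\geq\deg_t\det\Phi$.
For $i\geq 0$, the substitution $u=t^{Qq^i}$ thus sends distinct monomials of $\det\Phi$ to distinct powers of $t$, and does not annihilate it.
We deduce that $\delta(t^Q)=\delta(t^{Qq^i})$ for all $i$. The latter is zero for $i$ large.
\end{proof}

\begin{prop}\label{prop:zero}
We assume that $k\leq d$, that $kJ>q^{N^2}(\kappa+Nh)$, and that some $X\in M_N(F[u])$ satisfies \eqref{eq:X}. Then $\Omega=0$.
\end{prop}

\begin{proof}
If $y=0$, then $\p(u)$ divides $Y$ and $\Omega=0$. We assume $y\neq 0$.

Set $X_i=\nabla^iX\in M_N(F[u])$. Since $\deg_u\adj\Phi\leq Nh$, induction on $i$ gives
$\deg_uX_i+Nh\leq q^i(\kappa+Nh)$.
From $\Phi_{l+1}=\Phi\cdot\sigma\Phi_l$, we get
\[
\tr(\nabla Z\cdot\Phi_{l+1})=\det\Phi\cdot\sigma\big(\tr(Z\Phi_l)\big)
\]
for every $Z$. Moreover $\sigma(u-\xi_l)=(u-\xi_{l+1})^q$. It follows that
\begin{equation}\label{eq:Xi}
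\tr(X_i\Phi_l)\equiv 0\pmod{(u-\xi_l)^J}\qquad\text{for all }l\in i+I.
\end{equation}
Let $\rho\leq N^2$ be the first index such that $X_\rho$ lies in the $F(u)$-span $\cR$ of $X_0,\ldots,X_{\rho-1}$.
Then $\cR$ is stable and these $\rho$ matrices form a basis of it.

\medskip

\emph{Claim.} There is an integer $l_0$ with the following property. For all $i\geq 0$ and all $Z\in\cR$ regular at $\xi_{l_0+i}$, the function $\tr(Z\Phi_{l_0+i})$ vanishes to order at least $q^i$ at $\xi_{l_0+i}$.

\medskip

To choose $l_0$, we view $X_0,\ldots,X_{\rho-1}$ as vectors with $N^2$ coordinates and pick a nonzero $\rho\times\rho$ minor $\Delta\in F[u]$ (with $\Delta=1$ if $\rho=0$). We have
\[
\deg_u\Delta\leq\sum_{i<\rho}q^i(\kappa+Nh)\leq q^{N^2}(\kappa+Nh)<kJ.
\]
The $k$ integers $l=j+N^2+1,\ldots,j+N^2+k$ belong to $i+I$ for all $i<\rho$.
The corresponding $\xi_l$ are distinct because $k\leq d$.
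So for one of these integers, which we call $l_0$, the polynomial $\Delta$ is not divisible by $(u-\xi_{l_0})^J$.
If $Z\in\cR$ is regular at $\xi_{l_0}$, Cramer's rule expresses $\Delta Z$ as a combination of $X_0,\ldots,X_{\rho-1}$ with coefficients regular at $\xi_{l_0}$.
By \eqref{eq:Xi}, the function $\Delta\cdot\tr(Z\Phi_{l_0})$ vanishes there to order at least $J$.
This proves the claim for $i=0$.

We suppose that the claim holds for $i$, and write $l=l_0+i$.
Let $Z_1,\ldots,Z_\rho\in\cR$ be a regular lift of a basis of $\cR(\xi_l)$.
By stability, the matrices $\sigma Z_a=(\det\Phi)^{-1}\,\nabla Z_a\cdot\Phi$ lie in the $\rho$-dimensional space $\cR\Phi$.
They are regular at $\xi_{l+1}$, where they take the linearly independent values $Z_a(\xi_l)$.
If $Z\in\cR$ is regular at $\xi_{l+1}$, we can therefore write $Z\Phi=\sum_ac_a\,\sigma Z_a$ with all $c_a$ regular at $\xi_{l+1}$. Then
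\[
\tr(Z\Phi_{l+1})=\sum_{a=1}^\rho c_a\cdot\sigma\big(\tr(Z_a\Phi_l)\big)
\]
vanishes to order at least $q^{i+1}$ at $\xi_{l+1}$. The claim is proved.

\medskip

Let now $\cW$ be the space of matrices $yV$, where $V$ is a row vector over $F(u)$. It is stable since $\sigma y=y$.
The matrix $X(t^Q)=yU$ lies in both $\cR(t^Q)$ and $\cW(t^Q)$.
By Lemma~\ref{lem:fibres}, it is the value at $t^Q$ of some $yV\in\cR$.
As $y\neq 0$, the vector $V$ is regular at $t^Q$ and $V(t^Q)=U$.
After clearing denominators, we obtain a row vector $V$ over $\Fb[t,u]$ and a nonzero $c\in\Fb[t]$ such that
\[
yV\in\cR\qquad\text{and}\qquad V(t,t^Q)=c\,U.
\]
For $l=l_0+i$, the claim shows that $V\Phi_ly=\tr(yV\Phi_l)$ is divisible by $(u-\xi_l)^{q^i}$ in $F[u]$, hence in $\Fb[t,u]$.
We substitute $u=t^Q$ and use \eqref{eq:U}: the polynomial $c\,p_{e+l}$ is divisible by $(t-\xi_{e+l})^{Qq^i}$.
Comparing with \eqref{eq:key}, we find
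\[
v_\p(\Omega)+w\,(e+l_0+i)\geq\min\big(Qq^i-\deg c,\;q^{e+l_0+i}-w\big).
\]
Letting $i$ go to infinity, we conclude that $\Omega=0$.
\end{proof}

\subsection{Choice of the parameters}\label{ssec:parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Implied constants depend only on $q$, $N$, $w$ and $b$. We put
\[
m=v_\p(\Omega)<\infty,\qquad C_1=w+2N^2(N^2+1)\,b,\qquad C_2=2qC_1.
\]
We may assume that $m\geq C_2$ and $\log_qm\leq m/C_2$, since otherwise $m\ll 1$. We take
\[
k=\min\big(d,\lfloor m/C_2\rfloor\big)\geq 1,
\]
and we let $Q$ be the smallest power of $q$ with $Q\geq C_1(k+\log_qm)$.
Then $Q\leq qC_1(k+\log_qm)\leq m$.
We let $J=q^j$ be the largest power of $q$ with $QJ\leq m$.
As $j\leq\log_qm$ and $k+N^2\leq(N^2+1)k$, the conditions \eqref{eq:Q} are satisfied.

Proposition~\ref{prop:interpolation} provides a matrix $X$ as in \eqref{eq:X}.
Since $\Omega\neq 0$, Proposition~\ref{prop:zero} gives $kJ\leq q^{N^2}(\kappa+Nh)$.
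Using $m<qQJ$ and the definition of $\kappa$, we get
\[
km\ll Q\,(\kappa+h)\ll n+hQ\ll n+h\,(k+\log m).
\]
Hence $m\ll n/k$ or $m\ll h\log m$.
In the second case, $m\ll h\log h$.
In the first case, either $k=d$ and $m\ll n/d$, or $k\gg m$ and $m\ll\sqrt n$.
\end{proof}

The theorem extends at once to forms of higher degree.

\begin{cor}\label{cor:forms}
Theorem~\ref{thm:main} remains true if $\beta\cdot\omega(Y)$ is replaced by $P(\omega(Y))$, where $P\in A[X_1,\ldots,X_N]$ is homogeneous of degree $D\geq 1$ and has coefficients of degree at most $n$. The constant $C$ then depends on $D$ as well.
\end{cor}

\begin{proof}
The Kronecker power $Y^{\otimes D}$ is a solution modulo $\p$ of the system $(\Phi^{\otimes D},Dw)$, with period $\omega(Y)^{\otimes D}$. We apply Theorem~\ref{thm:main} to it.
\end{proof}

\section{Ordic valuations and $L$-series}

It remains to recognize the quantities of the introduction as periods. In each case the system is independent of $\p$, and only the solution varies.

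\subsection{Linear forms on Drinfeld models}\label{ssec:drinfeld}

\begin{lem}\label{lem:leading}
Let $(\Phi,1)$ be a system and let $Y\in\FF[t,u]^N$. We assume that $E=\Phi\cdot\sigma Y-(t-u)Y$ is divisible by $\p(u)^m$, with $m\geq 2$. Then
\[
\Phi(t,t)\cdot\omega(Y)\equiv E(t,t)\pmod{\p^{m+1}}.
\]
\end{lem}

\begin{proof}
We have $\Phi(t,t)\,\omega_1=\Phi(t,t)\,Y(t,t^q)=E(t,t)$.
For $i\geq 1$, Equation~\eqref{eq:difference} shows that $\omega_{i+1}-\omega_i$ has valuation at least $mq^i-i>m$.
\end{proof}

Let $\phi$ be a Drinfeld model of rank $r$. For $x\in A$ and $a=\sum_l\alpha_lt^l\in A$, we define
\[
G_{a,x}=\sum_l\alpha_l\sum_{i=0}^{l-1}t^{l-1-i}\cdot\big(\phi_{t^i}(x)\big)(u)\in\FF[t,u].
\]
The operator $u+\sum_{j=1}^rg_j(u)\sigma^j$ sends $\big(\phi_{t^i}(x)\big)(u)$ to $\big(\phi_{t^{i+1}}(x)\big)(u)$. A telescoping sum then gives
\begin{equation}\label{eq:G}
(t-u)\,G_{a,x}-\sum_{j=1}^rg_j(u)\,\sigma^jG_{a,x}=a(t)\,x(u)-\big(\phi_a(x)\big)(u).
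\end{equation}

With the notation of Theorem~\ref{thm:forms}, we set $G=\sum_iG_{a_i,x_i}$ and form the column vector
\[
Y=\big(a_1(t),\ldots,a_s(t),\,G,\,\sigma G,\ldots,\sigma^{r-1}G\big).
\]
It satisfies $\deg_tY\leq n$.
Let $\Phi$ be the matrix of size $r+s$ which sends $(y_1,\ldots,y_s,z_1,\ldots,z_r)$ to
\[
\Big((t-u)y_1,\ldots,(t-u)y_s,\;\sum_{i=1}^sx_i(u)\,y_i+\sum_{j=1}^rg_j(u)\,z_j,\;(t-u)z_1,\ldots,(t-u)z_{r-1}\Big).
\]
Its determinant is $\pm(t-u)^{r+s-1}g_r(u)\neq 0$, and we have $\deg_t\Phi\leq 1$ and $\deg_u\Phi\leq h$.
If $\varepsilon$ denotes the $(s+1)$-th vector of the canonical basis, Equation~\eqref{eq:G} becomes
\begin{equation}\label{eq:drinfeldsystem}
\Phi\cdot\sigma Y-(t-u)\,Y=\Lambda(u)\,\varepsilon.
\end{equation}
We let $\beta=(x_1,\ldots,x_s,g_1,\ldots,g_r)$ be the $(s+1)$-th row of $\Phi(t,t)$.

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
We may assume that $m=v_\p(\Lambda)$ is at least $2$.
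By \eqref{eq:drinfeldsystem}, the vector $Y$ is a solution modulo $\p$ of the system $(\Phi,1)$.
By Lemma~\ref{lem:leading}, we have $\beta\cdot\omega(Y)\equiv\Lambda\pmod{\p^{m+1}}$.
So $\beta\cdot\omega(Y)$ is nonzero and has valuation $m$.
We apply Theorem~\ref{thm:main} with $\max(n,h)$ in place of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordic}]
Let $a$ generate $\pi_x(\phi;\p)$. Then $A/aA$ embeds in $\FF_\p$ as an $\FF$-vector space, so $a\neq 0$ and $\deg a\leq\deg\p$.
The equality $\pi_x(\phi;\p^{c+1})=\pi_x(\phi;\p)$ holds if and only if $\p^{c+1}$ divides $\phi_a(x)$. Hence
\[
c_\p(\phi;x)=v_\p\big(\phi_a(x)\big)-1.
\]
Since $x$ is not torsion, $\phi_a(x)\neq 0$. We apply Theorem~\ref{thm:forms} with $s=1$ and $n=\max(1,\deg a)$, noting that $n/\deg\p\leq 1$.
\end{proof}

\begin{rem}\label{rem:optimal}
If $z\in\p A$, then $v_\p(\phi_\p(z))\geq v_\p(z)+1$.
With $a$ as above, the nonzero element $\phi_{a\p^{m-1}}(x)$ thus has valuation at least $m$, while $\deg(a\p^{m-1})\leq m\deg\p$.
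This is why the term $n/\deg\p$ is needed in Theorem~\ref{thm:forms}.
Together with that theorem, this shows that there are $c>0$ and $m_0$, depending only on $\phi$ and $x$, such that
\[
c\cdot m\cdot\min(m,\deg\p)\;\leq\;\deg\pi_x(\phi;\p^m)\;\leq\;m\deg\p
\]
for all primes $\p$ and all $m\geq m_0$.
\end{rem}

The same system controls polynomials in logarithms.
Recall that the $\p$-adic logarithm $\log_{\phi,\p}:A\to K_\p$ satisfies $\log_{\phi,\p}(\phi_a(x))=a\log_{\phi,\p}(x)$, and that $\log_{\phi,\p}(z)=z+O(z^2)$ as $z\to 0$ (see \cite[\S 2.1.1]{CGL}).

\begin{cor}\label{cor:logs}
Fix $\phi$, elements $x_1,\ldots,x_s\in A$ and $D\geq 1$. There is a constant $C$ with the following property.
For every prime $\p$ and every $P\in A[X_1,\ldots,X_s]$ of degree at most $D$ with coefficients of degree at most $n$, the element
$P(\log_{\phi,\p}x_1,\ldots,\log_{\phi,\p}x_s)$ either vanishes or has valuation at most $C\big(\sqrt{n+\deg\p}+n/\deg\p\big)$.
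\end{cor}

\begin{proof}
We first use the above construction with one point $x$ and one coefficient $a$ such that $\Lambda=\phi_a(x)\in\p A$.
By \eqref{eq:difference} and \eqref{eq:drinfeldsystem}, we have $\beta\cdot\omega(Y)=\lambda(\Lambda)$, where
\[
\lambda(z)=z+\sum_{i\geq 1}\frac{\beta\,\Phi_{i-1}(t,t^q)\,\varepsilon}{\Pi_i}\,z^{q^i}.
\]
The series $\lambda$ does not depend on $x$, because $\Phi$ preserves the span of the last $r$ basis vectors.
When $x\in\p A$, we have $Y\equiv a(t)\cdot(1,0,\ldots,0)$ modulo $\p(u)$, so $\lambda(\phi_a(x))=a\lambda(x)$.
As $\lambda(z)=z+O(z^2)$, both $\lambda(x)$ and $\log_{\phi,\p}(x)$ are then equal to $\lim_i\p^{-i}\phi_{\p^i}(x)$.

For arbitrary $x$, it follows that $\beta\cdot\omega(Y)=a\log_{\phi,\p}(x)$, while the first coordinate of $\omega(Y)$ is $a$.
We take for $a$ the characteristic polynomial of $\phi_t$ acting on $\FF_\p$; it has degree $\deg\p$ and it is suitable for every $x$.
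We then form the direct sum of the systems attached to $x_1,\ldots,x_s$.
The element $a^DP(\log_{\phi,\p}x_1,\ldots,\log_{\phi,\p}x_s)$ is a form of degree $D$ in the coordinates of its period, with coefficients of degree $n+O(1)$.
Corollary~\ref{cor:forms} applies.
\end{proof}

\subsection{Finite extensions}

Restriction of scalars carries the bound over to larger base fields.

\begin{prop}\label{prop:extension}
Let $K'/K$ be a finite separable extension and let $A'$ be the integral closure of $A$ in $K'$.
Let $\phi$ be a Drinfeld module with $\phi_t=t+g_1\tau+\cdots+g_r\tau^r\in A'\{\tau\}$, and let $x_1,\ldots,x_s\in A'$.
There is a constant $C$ such that
\[
v_\PP(\Lambda)\leq C\Big(\sqrt n+\frac n{\deg\p}\Big)
\]
whenever $\PP$ is a prime of $A'$ above $\p$, the $a_i\in A$ have degree at most $n$ with $n\geq 1$, and $\Lambda=\sum_i\phi_{a_i}(x_i)$ is nonzero.
\end{prop}

\begin{proof}
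Let $m$ be the largest integer such that $\p^m$ divides $\Lambda$ locally at $\PP$.
Then $v_\PP(\Lambda)<[K':K]\,(m+1)$, and we may assume $m\geq 2$.
Let $\eta\in A'$ lift the idempotent of $A'/\p^{m+1}A'$ attached to $\PP$.
We have $\eta^q\equiv\eta\pmod{\p^{m+1}}$, and $\eta\Lambda$ lies in $\p^mA'$ but not in $\p^{m+1}A'$.

We now rename the variable of $A\subset A'$, so that $A'$ is a free $\FF[u]$-module, with basis $(e_i)$ say.
We let $\sigma$ act on the polynomial ring $A'[t]$ by fixing $t$ and raising the elements of $A'$ to the $q$-th power.
The construction of Subsection~\ref{ssec:drinfeld} produces $\Phi$ and $Y$ over $A'[t]$ satisfying \eqref{eq:drinfeldsystem}. Therefore
\[
\Phi\cdot\sigma(\eta Y)-(t-u)\,\eta Y\equiv\eta\Lambda\,\varepsilon\pmod{\p(u)^{m+1}}.
\]
In the coordinates given by $(e_i)$, the map $Z\mapsto\Phi\cdot\sigma Z$ takes the form $Z'\mapsto\Phi'\cdot\sigma Z'$.
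Here $\Phi'$ is a square matrix over $\FF[t,u]$ which depends neither on $\PP$ nor on the $a_i$.
Its determinant is nonzero because $\det\Phi\neq 0$ and, by separability, the $e_i^q$ are linearly independent over $\FF(u)$.

Let $Y'$ be the vector of coordinates of $\eta Y$; it has degree at most $n$ in $t$.
By Lemma~\ref{lem:leading}, some row $\beta'$ of $\Phi'(t,t)$ satisfies $v_\p(\beta'\cdot\omega(Y'))=m$.
We conclude by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Special values}

\subsubsection{The $L$-series of a Drinfeld model}

\begin{proof}[Proof of Theorem~\ref{thm:values}.(1)]
As in \cite[\S 2.3.3]{CGL}, we remove torsion by twisting.
We choose $f\in A$ of degree greater than $1$ and than all the $\deg g_i$, and we put $\phi'=f^{-1}\phi f$.
If $\deg z\geq\deg f$, then $\deg\phi_t(z)=\deg g_r+q^r\deg z>\deg z$, so $z$ is not a torsion point of $\phi$.
Hence the Drinfeld model $\phi'$ has no nonzero torsion point in $A$.

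The theorem of Caruso, Gazda and Lucas quoted in the introduction, together with Theorem~\ref{thm:ordic}, gives
\[
v_\p\big(L_\p^*(\phi';1)\big)=c_\p(\phi';x_{\phi'})=O\big(\sqrt{\deg\p}\big).
\]
At most two primes are excluded from the equality, and they only affect the constant in the bound.

By \cite[\S 2.3.3]{CGL}, the series $L_\p(\phi;T)$ and $L_\p(\phi';T)$ differ by the Euler factors at the primes $\q\neq\p$ dividing $f$.
The value at $T=1$ of such a factor is $\q/|\phi(\FF_\q)|$, where $|\phi(\FF_\q)|\in A$ is the characteristic polynomial of $\phi_t$ acting on $\FF_\q$.
This value is nonzero and its $\p$-adic valuation is nonpositive.
Thus $v_\p\big(L_\p^*(\phi;1)\big)\leq v_\p\big(L_\p^*(\phi';1)\big)$.
\end{proof}

\subsubsection{Carlitz zeta values}

We fix $k\geq 1$ and let $S_i$ be the sum of $a^{-k}$ over all monic $a\in A$ of degree $i$. We need two classical results.
By Anderson and Thakur \cite[\S 3.7]{anderson-thakur}, there are $H\in\FF[t,u]$ and a nonzero $\Gamma\in A$, depending on $k$, such that
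\begin{equation}\label{eq:AT}
H(t,t^{q^i})=\Gamma\cdot\Pi_i^k\cdot S_i\qquad\text{for all }i\geq 0.
\end{equation}
By Yu \cite{yu}, the value $\zeta_\p(k)$ is transcendental over $K$ when $q-1$ does not divide $k$.

\begin{proof}[Proof of Theorem~\ref{thm:values}.(2)]
We write $d=\deg\p$ and $a=\p^k-1$, and we set
\[
\Phi=\begin{pmatrix}(t-u)^k&0\\H&1\end{pmatrix},\qquad
Y=\begin{pmatrix}a(t)\\G\end{pmatrix},\qquad
G=\sum_{i=0}^{d-1}\sigma^iH\cdot\prod_{l=i+1}^{d-1}\big(t-u^{q^l}\big)^k.
\]
Modulo $\p(u)$, we have $u^{q^d}\equiv u$ and
\begin{equation}\label{eq:norm}
\prod_{l=0}^{d-1}\big(t-u^{q^l}\big)\equiv\p(t).
\end{equation}
From these congruences we get $(t-u)^kG\equiv aH+\sigma G$.
So $Y$ is a solution modulo $\p$ of the system $(\Phi,k)$, and $\deg_tY=O(d)$.

The first coordinate of $\omega(Y)$ is $a$. With $\beta=(\Gamma,1)$, the definition of $\omega_l$ and Equation~\eqref{eq:AT} give
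\[
\beta\cdot\omega_l=\Gamma\cdot\bigg(a\sum_{i=0}^{l-1}S_i+\Big(\frac{\Pi_{l+d-1}}{\Pi_{l-1}}\Big)^k\,\sum_{i=l}^{l+d-1}S_i\bigg).
\]
Substituting $u=t^{q^l}$ in \eqref{eq:norm} shows that $\Pi_{l+d-1}/\Pi_{l-1}\equiv\p\pmod{\p^{q^l}}$.
Since $v_\p(S_i)\geq-ki$, we may replace this quotient by $\p$ without changing the limit. We obtain
\[
\beta\cdot\omega(Y)=\Gamma\p^k\cdot\lim_{l\to\infty}\bigg(\sum_{i=0}^{l+d-1}S_i-\p^{-k}\sum_{i=0}^{l-1}S_i\bigg)=\Gamma\p^k\cdot\zeta_\p(k).
\]
Hence $(a\Gamma\p^k)^D\cdot P(\zeta_\p(k))$ is a form of degree $D$ in the two coordinates of $\omega(Y)$, with coefficients in $A$ of degree $n+O(d)$.
It is nonzero by Yu's theorem, and its valuation is at least that of $P(\zeta_\p(k))$.
Corollary~\ref{cor:forms} gives the required bound.
\end{proof}

\end{document}
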